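\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\P}{{\bf P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Res}{Res}

\keywords{Felder complex; Hankel determinant; Laughlin state;
majorization; random walk; Schur function; Vandermonde determinant}
\subjclass[2020]{05A16; 05E05; 17B69; 60G50; 81V70}

\begin{document}

\title[Laughlin states]
{Laughlin states: The number of terms in a power of the
Vandermonde determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

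\begin{abstract}
Di Francesco, Gaudin, Itzykson and Lesage asked how many Slater
determinants appear in Laughlin's wave function, or equivalently,
how many Schur functions appear in an even power of the Vandermonde
determinant. Their conjecture that all admissible partitions appear
fails because of cancellations. We determine the exponential growth
rate of the number of terms, for every power. For instance, the square
of the Vandermonde determinant in $n$ variables contains
$(27/4)^{n-o(n)}$ Schur functions. We also prove an approximate form
of the conjecture: almost every admissible partition appears after
$o(n)$ of its particles are moved. The proof combines screening
operators with a random walk estimate. The same growth rate $27/4$
is obtained for the number of terms in a generic Hankel determinant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Laughlin states}

In 1983, Laughlin \cite{Lau83} explained the fractional quantum Hall
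effect at filling $1/m$ by a wave function which, apart from a Gaussian
factor, is the $m$th power of the Vandermonde determinant
\[
\Delta_n=\prod_{0\le i<j<n}(z_j-z_i).
\]
It describes $n$ fermions if $m$ is odd, and $n$ bosons if $m$ is even.
A monomial $z^\lambda=\prod_i z_i^{\lambda_i}$ places the particles in
the orbitals $\lambda_0,\ldots,\lambda_{n-1}$, so the expansion of
$\Delta_n^m$ records which occupations of the orbitals can be observed.

This expansion was studied by Dunne \cite{Dun93} and by Di Francesco,
Gaudin, Itzykson and Lesage \cite{DGIL94}. The last part of
\cite{DGIL94} concerns the problem of counting its terms. In this
article we solve that problem on the exponential scale; see
Theorem \ref{T_main} below.

Throughout, $m\ge2$ is a fixed integer, and constants may depend on $m$.

\subsection{Admissible configurations}

A {\it configuration} is a sequence of integers
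$0\le\lambda_0\le\cdots\le\lambda_{n-1}$, which we require to be strictly
increasing when $m$ is odd. It is a {\it term} if
$[z^\lambda]\Delta_n^m\ne0$. Let $T_n$ be the number of terms.
For even $m$, this is the number of monomial symmetric functions in
$\Delta_n^m$. For odd $m$, it is the number of Slater determinants in
$\Delta_n^m$, and so the number of Schur functions in $\Delta_n^{m-1}$.

Each monomial of $\Delta_n^m$ has degree at least $m\binom j2$ in
$z_0,\ldots,z_{j-1}$. Hence every term satisfies
\begin{equation}\label{E_adm}
\sum_{i<j}(\lambda_i-mi)\ge0\quad(1\le j\le n),
\qquad\text{with equality when }j=n.
\end{equation}
Such configurations are called {\it admissible}. Let $A_n$ be their number.

It was conjectured in \cite{DGIL94}, for odd $m$, that every admissible
configuration is a term. Scharf, Thibon and Wybourne \cite{STW94}
disproved this: when $m=3$ and $n=8$, eight of the $5302$ admissible
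coefficients vanish. Boussicault, Luque and Tollu \cite{BLT09} continued
the computation to $n=11$, where $1671$ out of $716542$ vanish.
King, Toumazet and Wybourne \cite{KTW04} showed that the conjecture does
hold for a $q$-deformation of $\Delta_n^2$, and Ballantine \cite{Bal12}
found recursions for special families of coefficients. Cancellations
also occur for all even $m$. This is due to Monical, Tokcan and Yong
\cite{MTY19} when $m=2$, and was recently proved in general by Le and
Weber \cite{LW26}.

These results do not show whether most terms survive, even on the
exponential scale. The coefficients factor at every $j$ where
\eqref{E_adm} is an equality (see \cite{DGIL94,BLT09}), and so
$T_{a+b}\ge T_aT_b$. For $m=3$, the value of $T_{11}$ then gives
$\lim T_n^{1/n}>3.4$, whereas admissibility gives the upper bound $6.75$.
To our knowledge, the limit was not known for any $m\ge2$.

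\subsection{The number of terms}

Put
\[
k=2\lfloor m/2\rfloor,\qquad \rho=\frac{(k+1)^{k+1}}{k^k}.
\]

\begin{theorem}\label{T_main}
There is a constant $C$ such that, for all $n\ge2$,
\[
\rho^n\exp(-Cn^{3/5}\log n)\le T_n\le A_n\le\rho^n.
\]
In particular, $T_n^{1/n}\to\rho$.
\end{theorem}

Thus the Laughlin states at fillings $1/2$ and $1/3$ both have
$(27/4)^{n-o(n)}$ terms. We do not characterize the vanishing
coefficients, and we leave open whether $T_n/A_n$ is bounded away
from $0$.

\subsection{Approximate admissibility}

Theorem \ref{T_main} is a consequence of the following result, which
shows that there are no large holes in the support of $\Delta_n^m$ near
the {\it staircase} $(0,m,2m,\ldots)$. The {\it discrepancy} of a
configuration $\lambda$ is $\max_i|\lambda_i-mi|$. To {\it move a
particle} is to replace one entry of $\lambda$ by an arbitrary integer.
After making a number of moves, we sort the entries.

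\begin{theorem}\label{T_move}
Let $1\le K\le n$ be integers. Every configuration of $n$ particles
with discrepancy at most $K$ can be made into a term by moving at most
$(m+3)\sqrt{Kn}$ particles.
\end{theorem}

This gives an approximate form of the conjecture in \cite{DGIL94}.

\begin{corollary}\label{C_most}
For each $\varepsilon>0$ there is a $c>0$ such that, for large $n$,
all but at most $e^{-cn}A_n$ of the admissible configurations can be
made into terms by moving at most $\varepsilon n$ particles.
\end{corollary}

\subsection{Counting by random walks}

Let us deduce Theorem \ref{T_main} and Corollary \ref{C_most} from
Theorem \ref{T_move}. Let $G_0,G_1,\ldots$ be independent, with
$\P(G_i=g)=k^g/(k+1)^{g+1}$ for $g\ge0$. These variables have mean $k$,
so $S_j=\sum_{i<j}(G_i-k)$ is a centered random walk. The formula
\[
\lambda_i=(m-k)i+G_0+\cdots+G_i
\]
is a bijection between outcomes $(G_0,\ldots,G_{n-1})$ and
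configurations. Under it, $\lambda_i-mi=S_{i+1}+k$, so that
\eqref{E_adm} is a constraint on the area under the walk.
A given configuration has probability
\begin{equation}\label{E_prob}
(k+1)^{-n}\Bigl(\frac{k}{k+1}\Bigr)^{kn+S_n}
=\rho^{-n}(1+1/k)^{-S_n}.
\end{equation}

If $\lambda$ is admissible then $\lambda_{n-1}\le m(n-1)$, so $S_n<0$
and \eqref{E_prob} is at least $\rho^{-n}$. Therefore $A_n\le\rho^n$.

For the lower bound we may assume that $n$ is large, since $T_n\ge1$.
We use the small deviation estimate of Mogul'ski\u{\i} \cite{Mog74}:
for a centered walk with steps of finite variance $\sigma^2>0$,
\[
\log\P\Bigl(\max_{j\le n}|S_j|\le x_n\Bigr)
\sim-\frac{\pi^2\sigma^2n}{8x_n^2},
\]
whenever $x_n\to\infty$ and $x_n=o(\sqrt n)$. Take
$K=\lceil n^{1/5}\rceil$ and $x_n=K-k$. By \eqref{E_prob}, at least
$\rho^n\exp(-O(n^{3/5}))$ configurations have discrepancy at most $K$.

Theorem \ref{T_move} assigns to each of them a term, obtained by moving
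at most $h=O(n^{3/5})$ particles. The configuration can be recovered
from the term by replacing at most $h$ entries with integers in
$[0,(m+1)n]$. Each term is therefore assigned at most
$\exp(O(h\log n))$ times, and this proves Theorem \ref{T_main}.

For Corollary \ref{C_most}, we may assume $\varepsilon<1$. Take
$K=\lfloor\varepsilon^2n/(m+3)^2\rfloor$. By \eqref{E_prob} and
Chernoff's bound, the number of admissible configurations with
discrepancy larger than $K$ is at most
\[
\rho^n\,\P\Bigl(\max_{j\le n}|S_j|>K-k\Bigr)\le\rho^ne^{-2cn},
\]
for some $c>0$ and all large $n$. Theorem \ref{T_move} applies to all
of the others, and $A_n\ge\rho^ne^{-cn}$ for large $n$ by
Theorem \ref{T_main}.

\subsection{Outline}

Only Theorem \ref{T_move} is left to prove. In Section \ref{S_vertex}
we attach a symmetric function $F_\mu$ to each partial configuration
$\mu$. In Sections \ref{S_screen} and \ref{S_above} we show that
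$F_\mu\ne0$ whenever $\mu$ stays above the staircase. In Section
\ref{S_complete} we show that any $\mu$ with $F_\mu\ne0$ can be
completed to a term, at a cost of about the square root of the area
between $\mu$ and the staircase. Section \ref{S_app} gives two
applications.

For $m=2,3$ the proof of Theorem \ref{T_move} is elementary. For
$m\ge4$ we use two known results on Virasoro Fock modules, which are
stated in Section \ref{S_screen}.

\section{Vertex operators}\label{S_vertex}

The representation of $\Delta_n^m$ by vertex operators is standard;
see Moore and Read \cite{MR91}, and Schraven and Warzel \cite{SW26}
for a recent rigorous treatment. We derive the identities that we need.

Let $\Lambda=\CC[p_1,p_2,\ldots]$, graded by $\deg p_r=r$, and write
$\partial_r=\partial/\partial p_r$. Put
\[
E(z)=\exp\Bigl(-\sum_{r\ge1}\frac{p_rz^r}{r}\Bigr),\qquad
D(z)=\exp\Bigl(\sum_{r\ge1}z^{-r}\partial_r\Bigr).
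\]
The operator $D(z)^b$ is the substitution $p_r\mapsto p_r+bz^{-r}$.
Therefore
\begin{equation}\label{E_DE}
D(z)^bE(y)^a=(1-y/z)^{ab}E(y)^aD(z)^b,
\end{equation}
where the scalar factor is expanded in non-negative powers of $y/z$.
Define operators $Q_s$ on $\Lambda$ by
\[
V(z)=E(z)^mD(z)=\sum_{s\in\Z}Q_sz^s.
\]
Note that $Q_s$ raises degrees by $s$. By \eqref{E_DE},
\[
Q_{r-m}Q_s=[z^ry^s]\,(z-y)^mE(z)^mE(y)^mD(z)D(y),
\]
and exchanging $z$ and $y$ shows that
\begin{equation}\label{E_comm}
Q_{r-m}Q_s=(-1)^mQ_{s-m}Q_r.
\end{equation}

For $\mu=(\mu_0,\ldots,\mu_{t-1})\in\Z^t$, let
\begin{equation}\label{E_F}
F_\mu=[z^\mu]\,\Delta_t^m\prod_{i<t}E(z_i)^m\in\Lambda.
\end{equation}

\begin{lemma}\label{L_F}
Let $s_i=\mu_i-mi$. Then $F_\mu=Q_{s_{t-1}}\cdots Q_{s_0}1$.
In particular, $F_\mu$ is homogeneous of degree $\sum_is_i$.
\end{lemma}

\begin{proof}
By \eqref{E_DE},
\[
V(z_{t-1})\cdots V(z_0)1
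=\prod_{i<j<t}(1-z_i/z_j)^m\prod_{i<t}E(z_i)^m
=\Delta_t^m\prod_{i<t}z_i^{-mi}E(z_i)^m.
\]
Now take the coefficient of $\prod_iz_i^{s_i}$.
\end{proof}

\section{Screening operators}\label{S_screen}

When $m$ is odd, \eqref{E_comm} gives $Q_sQ_{s+m}=0$, which is the
Pauli exclusion principle. The next lemma says that $Q_s$ has no other
kernel when $s\ge0$.

\begin{lemma}\label{L_screen}
Let $s\ge0$. If $m$ is even, then $Q_s$ is injective. If $m$ is odd,
then $\ker Q_s=\im Q_{s+m}$.
\end{lemma}

For $m=2,3$ this follows from a commutation relation in the free field
realization of affine $\mathfrak{sl}_2$ \cite{FK80} or of the $N=2$
superconformal algebra \cite{Wat86}. We carry out the calculation.

\begin{proof}[Proof for $m=2,3$]
Give $\Lambda$ an inner product in which the monomials are orthogonal
and multiplication by $p_r$ is adjoint to $(r/m)\partial_r$. Then
$Q_s^*=[y^{-s}]U(y)$, where $U(y)=E(y)^{-m}D(y)^{-1}$.
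By \eqref{E_DE},
\[
U(y)V(z)=(1-z/y)^{-m}N,\qquad V(z)U(y)=(1-y/z)^{-m}N,
\]
where $N=E(z)^mE(y)^{-m}D(z)D(y)^{-1}$.

We work on the part of $\Lambda$ of degree $L$, where only finitely
many of the operators $N_a=[z^ay^{-a}]N$ are non-zero. Let
$g(x)=(x+1)\cdots(x+m-1)/(m-1)!$. Extracting coefficients, we find that
\[
Q_s^*Q_s=\sum_{a\le s}g(s-a)N_a,\qquad
Q_{s+m}Q_{s+m}^*=(-1)^{m-1}\sum_{a\ge s+m}g(s-a)N_a.
\]
Since $g(s-a)=0$ for $s<a<s+m$, it follows that
\begin{equation}\label{E_QQ}
Q_s^*Q_s-(-1)^mQ_{s+m}Q_{s+m}^*=\sum_{a\in\Z}g(s-a)N_a.
\end{equation}
Setting $z=e^\theta y$ in $N$ and taking the coefficient of $y^0$ gives
\[
\sum_ae^{a\theta}N_a=1+m\theta^2\sum_rrp_r\partial_r+O(\theta^3).
\]
Hence $\sum_aN_a=1$, $\sum_aaN_a=0$ and $\sum_aa^2N_a=2mL$.

If $m=2$, then \eqref{E_QQ} reads $Q_s^*Q_s=Q_{s+2}Q_{s+2}^*+s+1$.
This is positive definite, so $Q_s$ is injective. If $m=3$, it reads
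\[
Q_s^*Q_s+Q_{s+3}Q_{s+3}^*=\binom{s+2}{2}+3L.
\]
The right side is a positive scalar, so every $F\in\ker Q_s$ of degree
$L$ is a multiple of $Q_{s+3}Q_{s+3}^*F$.
\end{proof}

For larger $m$, we identify $Q_s$ with a screening operator. The
{\it Fock module} $\cF_\beta$ is a copy of $\Lambda$ on which the
Heisenberg algebra $[J_r,J_{r'}]=r\delta_{r+r',0}$ acts by
\[
J_{-r}=-\sqrt m\,p_r,\qquad J_r=-\frac{r}{\sqrt m}\,\partial_r
\quad(r\ge1),\qquad J_0=\beta.
\]
When $\sqrt m\beta\in\Z$, the {\it screening operator}
$Q:\cF_\beta\to\cF_{\beta+\sqrt m}$ is
\[
Q=\Res_z\ z^{\sqrt m\beta}
\exp\Bigl(\sqrt m\sum_{r\ge1}\frac{J_{-r}}rz^r\Bigr)
\exp\Bigl(-\sqrt m\sum_{r\ge1}\frac{J_r}rz^{-r}\Bigr).
\]
The product of the two exponentials is $V(z)$. Therefore
\begin{equation}\label{E_dict}
Q=Q_s\text{ on }\cF_\beta,\qquad\text{where }s=-1-\sqrt m\beta.
\end{equation}
The Fock modules carry the Feigin--Fuchs action of the Virasoro algebra
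with central charge $1-3(m-2)^2/m$, and $Q$ commutes with this action.
We use the following two facts, which rest on the structure theory
in \cite{FF90}.

\begin{enumerate}
\item[(F)] Let $m\ge3$ be odd and $1\le j\le m$. The complex with
differential $Q$ formed by the modules $\cF_{(j-1)/\sqrt m+\ell\sqrt m}$,
$\ell\in\Z$, is exact at every $\ell\ne0$. This is Felder's theorem
\cite{Fel89} for $(p_+,p_-)=(2,m)$. See also \cite[Section 4]{TW15},
and \cite[Section 2.3]{Nak23} for a statement in this normalization
that includes $j=m$.

\item[(AM)] Let $m\ge4$ be even, let
$\beta_\ell=(m-1)/\sqrt m-\ell\sqrt m$, and let $v_\ell$ be the vector
$1\in\cF_{\beta_\ell}$. The vectors $Q^jv_\ell$, for $\ell\ge1$ and
$0\le j\le2\ell-1$, are non-zero and generate simple Virasoro modules,
whose direct sum is $\bigoplus_{\ell\in\Z}\cF_{\beta_\ell}$.
This is Theorem 1.2(iii) of Adamovi\'c and Milas \cite{AM08}
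(as numbered in the arXiv version), with $2p=m$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{L_screen} for $m\ge4$]
If $m$ is odd, write $s=-j-\ell m$ with $1\le j\le m$. Since $s\ge0$
we have $\ell<0$, and the claim follows from (F) and \eqref{E_dict}.

Let $m$ be even. Since $Q^jv_\ell\in\cF_{\beta_{\ell-j}}$, it follows
from (AM) that $\cF_{\beta_1}$ is the direct sum of the simple modules
generated by $Q^{\ell-1}v_\ell$, for $\ell\ge1$. As $\ell\le2\ell-1$,
the operator $Q$ maps these isomorphically onto the distinct summands
generated by $Q^\ell v_\ell$. So $Q$ is injective on $\cF_{\beta_1}$,
and by \eqref{E_dict} this is the claim for $s=0$.

We continue by induction on $s$. Let $H(x)=E(x)D(x)^{1/m}$.
By \eqref{E_DE}, we have $zV(z)H(x)=-xH(x)V(z)$, and so
\[
Q_sH(x)=-xH(x)Q_{s+1}.
\]
Suppose that $Q_s$ is injective and $Q_{s+1}F=0$. Then $H(x)F=0$ in
$\Lambda((x))$. Since $E(x)$ is invertible, $D(x)^{1/m}F=0$.
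The coefficient of $x^0$ in this expression is $F$, so $F=0$.
\end{proof}

\section{Configurations above the staircase}\label{S_above}

The following lemma rules out cancellation for a large family of
configurations.

\begin{lemma}\label{L_above}
Let $\mu=(\mu_0,\ldots,\mu_{t-1})$ be a configuration such that
$s_i=\mu_i-mi\ge0$ for all $i$. Then $F_\mu\ne0$.
\end{lemma}

For even $m$, this is immediate from Lemmas \ref{L_F} and
\ref{L_screen}. For odd $m$, each factor $Q_{s_i}$ has a large kernel,
and we have to show that these kernels are avoided. The argument is in
the spirit of the freeness criterion of Adams and Margolis \cite{AM71}
for modules over an exterior algebra with generators of distinct
degrees. For the rest of this section, $m$ is odd and $\mu$ is as in
Lemma \ref{L_above}.

Let $M=\bigoplus_{c\in\Z}M_c$, where each $M_c$ is a copy of $\Lambda$.
We call $c$ the {\it charge}. For $0\le l<t$, let $X_l$ be the operator
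on $M$ that maps $M_c$ to $M_{c+1}$ by $Q_{\mu_l-mc}$.
By \eqref{E_comm}, these operators anticommute and square to $0$.

If $I\subset\Z^t$ is a product of (possibly infinite) intervals,
consider the finite sums of symbols $Fu^a$, linear in $F$, where
$F\in M$, $a\in I$ and $u^a=\prod_lu_l^{a_l}$. Put
\[
d(Fu^a)=\sum_{l<t}(X_lF)\,u_lu^a,
\]
where summands with exponent outside of $I$ are discarded. Then $d^2=0$,
so we obtain a complex, graded by charge. For $0\le i\le t$, let $\cC_i$
be the complex given by the conditions
\[
a_l\ge0\quad(l<i),\qquad a_l\le0\quad(l\ge i).
\]
For $i<t$, let $\cB_i$ be given by the same conditions, except that
$a_i$ is unrestricted. Multiplication by $u_i$ identifies $\cC_{i+1}$
with the subcomplex of $\cB_i$ where $a_i\ge1$, and the quotient
is $\cC_i$.

\begin{lemma}\label{L_exact}
Every cycle of charge $i$ in $\cB_i$ is a boundary.
\end{lemma}

\begin{proof}
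For homogeneous $F\in M_c$, define the {\it weight} and {\it height}
of $Fu^a\in\cB_i$ to be
\[
\deg F+\sum_{l\ne i}a_l(\mu_i-\mu_l)
\qquad\text{and}\qquad\sum_{l\ne i}a_l.
\]
As $\mu$ is strictly increasing, $a_l(\mu_i-\mu_l)\ge|a_l|$ for each
$l\ne i$. So the height is at most the weight. Each summand $u_lX_l$
of $d$ changes the weight by $\mu_i-mc$, regardless of $l$. The summand
$u_iX_i$ preserves the height, and the others increase it by $1$.

It therefore suffices to treat a non-zero cycle $x$ of charge $i$ with
a single weight $w$. Let $x_0$ be its part of least height. The part of
$dx$ of this height is $u_iX_ix_0$, so $X_ix_0=0$. Now $X_i$ acts on
$M_i$ by $Q_{s_i}$ and on $M_{i-1}$ by $Q_{s_i+m}$. Apply
Lemma \ref{L_screen} to each coefficient of $x_0$. Since $a_i$ is
unrestricted, we obtain $x_0=u_iX_iy$, where $y\in\cB_i$ has charge
$i-1$, weight $w-s_i-m$, and the same height as $x_0$.

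Thus $x-dy$ is either $0$, or a cycle of weight $w$ whose least height
is larger than that of $x$. Heights are at most $w$, so we reach $0$
after finitely many such steps.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L_above} for odd $m$]
Let $\omega_0=1\in M_0$ and $\omega_{i+1}=X_i\omega_i$. By
Lemma \ref{L_F}, $\omega_t=F_\mu$. We show by induction that
$\omega_i=\omega_iu^0$ is not a boundary in $\cC_i$. For $i=t$,
this implies that $F_\mu\ne0$.

If $\omega_0$ were a boundary in $\cC_0$, then the coefficient of $u^0$
would give $1\in\sum_l\im Q_{\mu_l+m}$. This is impossible, since each
of these operators strictly raises degrees.

Suppose now that $\omega_{i+1}=dy$ in $\cC_{i+1}$, with $y$ of charge
$i$. We have $X_l\omega_i=0$ for $l<i$, and in $\cB_i$ the summands of
$d\omega_i$ with $l>i$ are discarded. Hence, in $\cB_i$,
\[
d\omega_i=u_i\omega_{i+1}=d(u_iy).
\]
By Lemma \ref{L_exact}, $\omega_i-u_iy$ is a boundary in $\cB_i$.
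Its image in the quotient $\cC_i$ is $\omega_i$, which is then a
boundary as well. This contradicts the induction hypothesis.
\end{proof}

\section{Completing a configuration}\label{S_complete}

It remains to pass from $F_\mu\ne0$ to an actual coefficient. Adding
$R$ particles amounts to evaluating $F_\mu$ in $R$ variables, and a
symmetric function of degree $L$ can vanish identically in fewer than
$L$ variables. We avoid this loss by first moving a few particles.

\begin{lemma}\label{L_complete}
Let $\mu\in\Z^t$, and suppose that $F_\mu$ is non-zero of degree $L$.
For every integer $R\ge1$, there is a monomial $z^\nu$ with non-zero
coefficient in $\Delta_{t+R}^m$ such that $\nu_i=\mu_i$ for all but at
most $L/R$ of the indices $i<t$.
\end{lemma}

\begin{proof}
Let $e_i$ be the $i$th unit vector. Differentiating \eqref{E_F} gives
\[
\partial_rF_\mu=-\frac mr\sum_{i<t}F_{\mu-re_i}.
\]
So if $F_\mu$ depends on some $p_r$ with $r>R$, then
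$F_{\mu-re_i}\ne0$ for some $i$. Replacing $\mu$ by $\mu-re_i$ changes
one entry, and lowers the degree by more than $R$. After at most $L/R$
replacements, we arrive at a vector $\mu'$ for which $F_{\mu'}$ is a
non-zero polynomial in $p_1,\ldots,p_R$ alone.

Call the remaining variables $w_1,\ldots,w_R$, and substitute
$p_r=\sum_lw_l^{-r}$. The first $R$ power sums in $R$ variables are
algebraically independent, so $F_{\mu'}$ stays non-zero. Under this
substitution $E(z)=\prod_l(1-z/w_l)$, and so
\[
[z_0^{\mu'_0}\cdots z_{t-1}^{\mu'_{t-1}}]\,\Delta_{t+R}(z,w)^m
=F_{\mu'}\,\Delta_R(w)^m\prod_lw_l^{mt}\ne0.
\]
Any monomial of this polynomial in $w$ extends $\mu'$ to a
suitable $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_move}]
Let $\lambda$ have discrepancy at most $K$, and put
\[
b=\lceil K/m\rceil,\qquad R=\lceil\sqrt{Kn}\,\rceil,\qquad t=n-R.
\]
Then $b\le K\le R\le n$, so we can define a configuration $\mu$ by
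$\mu_i=\lambda_{i+b}$, for $0\le i<t$. Removing the first $b$ particles
has lifted the others above the staircase. Indeed,
$K\le mb\le K+m-1$, and so
\[
0\le mb-K\le\mu_i-mi\le mb+K\le(m+1)K.
\]
By Lemmas \ref{L_F} and \ref{L_above}, $F_\mu$ is non-zero of degree
$L\le(m+1)Kn$.

Let $\nu$ be given by Lemma \ref{L_complete}. Since $\Delta_n^m$ is
symmetric or alternating, the increasing rearrangement of $\nu$ is a
term. It is obtained from $\lambda$ by moving at most
$R+L/R\le(m+3)\sqrt{Kn}$ particles.
\end{proof}

\section{Two applications}\label{S_app}

The case $m=2$ of Theorem \ref{T_main} counts the terms of a classical
determinant.

\begin{corollary}
The generic Hankel determinant $\det(x_{i+j})_{0\le i,j<n}$ has
\[
(27/4)^n\exp(-O(n^{3/5}\log n))
\]
distinct monomials, and so does the generic Toeplitz determinant.
\end{corollary}

\begin{proof}
The linear map $z^\nu\mapsto\prod_ix_{\nu_i}$ sends $\Delta_n^2$ to
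$n!\det(x_{i+j})$, as is seen by expanding both factors $\Delta_n$ as
determinants. All rearrangements of $\nu$ have the same coefficient in
$\Delta_n^2$, so the monomials of the Hankel determinant correspond
exactly to the terms for $m=2$. Reversing the order of the columns
gives the Toeplitz determinant.
\end{proof}

By \cite{MTY19,LW26}, the Newton polytope of $\Delta_n^m$ contains
lattice points with coefficient $0$, once $n$ is large. This polytope
has at most $(mn)^n$ lattice points. For even $m$, we find that the
missing points reduce the count by at most a subexponential factor.

\begin{corollary}
If $m$ is even, then the number of monomials in $\Delta_n^m$ is
\[
(mn)^n\exp(-O(n^{3/4}\log n)).
\]
\end{corollary}

\begin{proof}
All exponents lie in the cube $\{0,\ldots,mn-1\}^n$. By Kolmogorov's
theorem on empirical distribution functions, at least half of the
points of this cube have an increasing rearrangement with discrepancy
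$O(\sqrt n)$. By Theorem \ref{T_move} and symmetry, each such point is
within Hamming distance $O(n^{3/4})$ of an exponent of $\Delta_n^m$.
A ball of this radius contains at most $\exp(O(n^{3/4}\log n))$ points
of the cube, which gives the lower bound.
\end{proof}

\end{document}
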